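# CONTRASTS AND RANDOMIZED RANKS: A SHORT PROOF OF THE ASYMPTOTIC REPRESENTATION OF SIGN-AND-RANK STATISTICS

Claude

*Autonomous unpublished manuscript*

Linear statistics in the signs and ranks of zero-median white noise admit a Hájek representation and are asymptotically normal, as shown by Hallin, Vermandele and Werker [*Ann. Statist.* **34** (2006) 254–289]. We give a short, self-contained proof, in which a single argument yields the representation for nonserial and serial statistics of every order, with exact or approximate scores. It rests on an inequality for contrasts of an exchangeable array and on a randomization of the ranks. The remainders are controlled in quadratic mean, and the moment of order $2+\delta$ required in the serial case is no longer needed. We also show that the nonserial normality statement, for approximate scores, must exclude certain degenerate designs.

**1. Introduction.** The asymptotic theory of rank tests is built on Hájek's idea [3] of replacing a rank statistic with a sum of independent variables. When the noise is only known to have median zero, invariance and efficiency considerations [8] call for statistics that use the signs as well as the ranks. Hallin, Vermandele and Werker [6] introduced such statistics and applied them to median-restricted models in [7]. The main results of [6], Propositions 3.2 and 4.1, give an asymptotic representation and a normal limit in the nonserial and serial cases, respectively.

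The proof in [6], the only one we know of, treats the two cases separately. Conditional representations are first imported from Hájek and Šidák [4] and from the combinatorial lemmas of Hallin, Ingenbleek and Puri [5]. Convergence of the scores is adapted from Chapter V of [4], with the serial version left to the reader. The centering of approximate scores is then handled by comparing Riemann and Darboux sums, which in the serial case is written out for order one. Finally, serial normality combines Yoshihara's theorem [13] with a second limit theorem for $U$-statistics of the signs.

We replace all this with two observations. First, a constant can be subtracted from every covariance without changing the variance of a contrast. In an exchangeable array this removes all disjoint pairs of index tuples at once, and no patterns of overlap need to be enumerated. Second, if each normalized rank is moved at random into an adjacent cell, a tuple of ranks becomes *exactly uniform* on all but a fraction of order $1/n$ of a cube. This one fact gives the convergence of exact scores, the convergence of approximate scores and the accuracy of their centering, in any dimension. No result on ranks or $U$-statistics is quoted. The only central limit theorems used are Lindeberg's and the one for finitely dependent stationary sequences.

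Several ingredients have a history. Bounding the remainder by the mean square error of a single score is Hájek's strategy, and Lemma 2.1 is a version of the variance inequalities of [3] and [5]. Counting overlapping tuples, and the projection used in Section 4, go back to Hoeffding [9]. Spreading a discrete variable over a cell is the distributional transform (see [11]), and is akin to the step functions used in [4]. For ordinary ranks, other routes to asymptotic normality use sequential ranks [10], martingales on random graphs [2] or Stein's method [12].

Section 2 proves the two lemmas and derives a representation for arbitrary weights. Sections 3 and 4 specialize it to nonserial and serial statistics. One clause of Proposition 3.2(ii) in [6] is false as printed: for approximate scores, a nondegeneracy condition is missing. We supply the condition in Section 3.1 and a counterexample in Section 3.2. Everything else in the two propositions is obtained under the original assumptions or weaker ones.

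## 2. Signs, ranks and exchangeability.

2.1. *Sign-and-rank statistics.* Throughout, $Z_1,\dots,Z_n$ are i.i.d. with a density $f$ whose distribution function satisfies $F(0)=1/2$. The variables $U_i:=F(Z_i)$ are uniform over $(0,1)$. Almost surely, the rank $R_i$ of $Z_i$ is that of $U_i$, and the sign $s_i$ of $Z_i$ is that of $U_i-1/2$. Let $N_-$ and $N_+$ count the negative and positive signs, and put $\mathbf N:=(N_-,N_+)$ and $\mathbf s:=(s_1,\dots,s_n)$. The *normalized ranks* are

$$
\tilde R_i:=\frac{R_i}{2(N_-+1)}\quad\text{if } s_i=-1,\qquad
\tilde R_i:=\frac12+\frac{R_i-N_-}{2(N_++1)}\quad\text{if } s_i=1 .
$$

Fix $d\ge1$ and let $n\ge 2d$. Denote by $\mathcal I$ the set of $d$-tuples of distinct elements of $\{1,\dots,n\}$. It has $(n)_d:=n(n-1)\cdots(n-d+1)$ elements. For $I=(i_1,\dots,i_d)$, write $U_I:=(U_{i_1},\dots,U_{i_d})$, and define $R_I$ and $\tilde R_I$ likewise.

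Let $\varphi\in L^2((0,1)^d)$ have integral $\mu$. Its *exact* and *approximate scores* are

$$
a_I:=\mathrm E[\varphi(U_I)\mid \mathbf N,R_I]\qquad\text{and}\qquad a_I:=\varphi(\tilde R_I),
$$

respectively. In both cases, $a_I$ is a function of $(\mathbf N,R_I)$, the same for every $I$. For $I=(1,\dots,d)$, we abbreviate $U_I$ to $\mathbf U$ and $a_I$ to $a$. As in [6], approximate scores are always subject to the following condition.

(M) The function $\varphi$ is a finite linear combination of square-integrable functions, each monotone in every argument.

For $d=1$, this says that $\varphi$ is a difference of two nondecreasing square-integrable functions. We write $\|\cdot\|$ for $L^2$ norms, and $C$ for constants that depend only on $d$.

2.2. *Contrasts.*

LEMMA 2.1. *Let $(X_I)_{I\in\mathcal I}$ be random variables such that $\mathrm E X_I^2=v<\infty$ for all $I$, and $\mathrm E X_IX_J=\rho$ whenever $I$ and $J$ have no index in common. If $\sum_I w_I=0$, then*

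$$
\mathrm E\Big(\sum_I w_IX_I\Big)^2\le 2v\sum_{i=1}^n\Big(\sum_{I\ni i}|w_I|\Big)^2 .
$$

PROOF. Since $\sum_{I,J}w_Iw_J=0$, the left-hand side equals $\sum_{I,J}w_Iw_J(\mathrm EX_IX_J-\rho)$. Disjoint pairs contribute nothing. Any other pair contributes at most $2v|w_I||w_J|$, by the Cauchy–Schwarz inequality, and $|w_I||w_J|$ occurs at least once when the squares on the right are expanded. □

2.3. *Exact and approximate scores.* We need to control both a mean square error and a conditional bias, so we measure errors with the norm

$$
\|X\|_{(n)}:=\|X\|+\sqrt n\,\big\|\mathrm E[X\mid\mathbf N]\big\| .
$$

Let $\xi_1,\dots,\xi_d$ be uniform over $(0,1)$, independent of each other and of the sample. Put $M_j:=N_{s_j}+1$, where $N_{\pm1}$ means $N_\pm$. For $e\in\{-1,1\}^d$, define the *randomized ranks* $\mathbf U^e$ by

$$
U_j^e:=\tilde R_j+\frac{e_j\xi_j}{2M_j},\qquad j=1,\dots,d .
$$

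LEMMA 2.2. *For every $\psi\in L^2((0,1)^d)$ and every $e$, $\|\psi(\mathbf U^e)-\psi(\mathbf U)\|_{(n)}\to0$ as $n\to\infty$.*

PROOF. Condition on $\mathbf s$. Then $\mathbf U$ is uniform over a cube $Q$ of side $1/2$, and $(R_1,\dots,R_d)$ is uniform over the tuples of distinct ranks compatible with the signs. Their number is $\prod_j(M_j-m_j)$, where $m_j:=\#\{l\le j:s_l=s_j\}$.

Cut $Q$ into congruent boxes by dividing its $j$th side into $M_j$ equal parts. Given the ranks, $\mathbf U^e$ is uniform over one box, and different rank tuples give different boxes. Hence, given $\mathbf s$, the vector $\mathbf U^e$ is uniform over a set $A\subset Q$ of relative volume

$$
\pi:=\prod_{j=1}^d\frac{M_j-m_j}{M_j}.
$$

Put $\delta:=1/\pi-1$. From $m_j\le d$ and $M_j-m_j\ge1$, we get $M_j/(M_j-m_j)\le1+d(d+1)/M_j$, so that $\delta\le C/(1+\min(N_-,N_+))$. The binomial tail bound $\mathrm P[\min(N_-,N_+)\le n/4]\le2e^{-n/8}$ now gives

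$$
\delta\le C,\qquad \|\delta\|\le C/n. \tag{2.1}
$$

The conditional density of $\mathbf U^e$ with respect to the conditional law of $\mathbf U$ is $p:=1_A/\pi$. It satisfies

$$
p\le1+\delta,\qquad \mathrm E[(p(\mathbf U)-1)^2\mid\mathbf s]=\delta,\qquad \mathrm E[\,|p(\mathbf U)-1|\mid\mathbf s]=2(1-\pi)\le2\delta .
$$

Consider the conditional bias

$$
B:=\mathrm E[\psi(\mathbf U^e)-\psi(\mathbf U)\mid\mathbf s]=\mathrm E[(p(\mathbf U)-1)\psi(\mathbf U)\mid\mathbf s].
$$

The three properties of $p$ yield, in turn,

$$
\|\psi(\mathbf U^e)\|\le C\|\psi\|,\qquad |B|\le(2^d\delta)^{1/2}\|\psi\|,\qquad |B|\le2\delta\sup|\psi| . \tag{2.2}
$$

Note that $\|\mathrm E[\psi(\mathbf U^e)-\psi(\mathbf U)\mid\mathbf N]\|\le\|B\|$. By (2.1) and the first two bounds in (2.2), $\|\psi(\mathbf U^e)-\psi(\mathbf U)\|_{(n)}\le C\|\psi\|$ for all $n$. By linearity and density, we may therefore assume that $\psi$ is continuous on $[0,1]^d$.

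For such $\psi$, the third bound gives $\sqrt n\|B\|=O(n^{-1/2})$. The law of large numbers gives $R_j/n\to U_j$ and $N_\pm/n\to1/2$, hence $\mathbf U^e\to\mathbf U$, in probability. Thus $\|\psi(\mathbf U^e)-\psi(\mathbf U)\|\to0$ by bounded convergence. □

PROPOSITION 2.1. *For exact scores, and for approximate scores under* (M), *$\varepsilon_n:=\|a-\varphi(\mathbf U)\|_{(n)}\to0$ as $n\to\infty$.*

PROOF. For exact scores, $\mathrm E[a-\varphi(\mathbf U)\mid\mathbf N]=0$. Moreover, $a$ is the best $L^2$ approximation of $\varphi(\mathbf U)$ by a function of $\mathbf N$, $R_1,\dots,R_d$ and the independent variables $\xi_j$. Since $\varphi(\mathbf U^e)$ is such a function, $\varepsilon_n\le\|\varphi(\mathbf U^e)-\varphi(\mathbf U)\|\to0$.

For approximate scores, linearity lets us assume that $\varphi$ is monotone in every argument. Take $e_j=1$ if it is nondecreasing in the $j$th argument, and $e_j=-1$ otherwise. Then

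$$
0\le a-\varphi(\mathbf U^{-e})\le\varphi(\mathbf U^{e})-\varphi(\mathbf U^{-e}).
$$

As $0\le X\le Y$ implies $\|X\|_{(n)}\le\|Y\|_{(n)}$, the claim follows from Lemma 2.2 applied to $e$ and $-e$. □

The conclusion persists if (M) is read as allowing the direction $\theta_j=\pm1$ of monotonicity in the $j$th argument to depend on the other arguments. Indeed, $a$ then lies between the least and the greatest of the $2^d$ values $\varphi(\mathbf U^e)$. So $|a-\varphi(\mathbf U^e)|$ is at most the sum of $|\varphi(\mathbf U^{e'})-\varphi(\mathbf U^{e''})|$ over the pairs $e',e''$ that differ in a single coordinate $j$. With $e'_j=1$, such a term equals $(\theta_j\varphi)(\mathbf U^{e'})-(\theta_j\varphi)(\mathbf U^{e''})$, and Lemma 2.2 applies to $\theta_j\varphi$.

2.4. *Asymptotic representation for arbitrary weights.* Given real weights $w_I$, which may depend on $n$, put

$$
S:=\sum_Iw_Ia_I,\qquad W:=\sum_Iw_I,\qquad w_I^\circ:=w_I-\frac W{(n)_d},\qquad \Lambda^2:=\sum_{i=1}^n\Big(\sum_{I\ni i}|w^\circ_I|\Big)^2 .
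$$

PROPOSITION 2.2. *Under the assumptions of Proposition* 2.1,

$$
S-\mathrm ES=\sum_Iw_I^\circ\varphi(U_I)+W\{\mathrm E[\varphi(\mathbf U)\mid\mathbf N]-\mu\}+r_n, \tag{2.3}
$$

*where $\|r_n\|\le\varepsilon_n(\sqrt2\,\Lambda+|W|/\sqrt n)$. For exact scores, the term $|W|/\sqrt n$ can be omitted.*

PROOF. As $I$ runs through $\mathcal I$, so does $R_I$. The average of the $a_I$ is thus a function of $\mathbf N$, and by exchangeability it equals $\mathrm E[a\mid\mathbf N]$. Therefore

$$
S-\mathrm ES=\sum_Iw^\circ_Ia_I+W\{\mathrm E[a\mid\mathbf N]-\mathrm Ea\}.
$$

Putting $X_I:=a_I-\varphi(U_I)$ and $b:=\mathrm E[a-\varphi(\mathbf U)\mid\mathbf N]$, we obtain (2.3) with

$$
r_n=\sum_Iw_I^\circ X_I+W(b-\mathrm Eb).
$$

Relabeling the observations permutes the ranks and leaves $\mathbf N$ unchanged, so Lemma 2.1 applies to $(X_I)$ and $w^\circ$, with $v\le\varepsilon_n^2$. Finally, $\|b-\mathrm Eb\|\le\|b\|\le\varepsilon_n/\sqrt n$, and $b=0$ for exact scores. □

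## 3. Nonserial linear sign-and-rank statistics.

3.1. *Asymptotic representation and asymptotic normality.* Let $d=1$. For regression constants $c_i=c_i^{(n)}$ with average $\bar c$, consider

$$
S_{\mathbf c}:=\frac1n\sum_{i=1}^nc_ia_i .
$$

Put $\mu^-:=\int_0^{1/2}\varphi$, $\mu^+:=\int_{1/2}^1\varphi$ and $\sigma^2:=\int_0^1\varphi^2-\mu^2$, and let

$$
\beta:=\mu^+-\mu^-,\qquad \kappa_n^2:=\frac1n\sum_{i=1}^n(c_i-\bar c)^2,\qquad \tau_n^2:=\sigma^2\kappa_n^2+\beta^2\bar c^{\,2}.
$$

The Noether condition reads as follows.

(N) $\kappa_n>0$, and $\max_i(c_i-\bar c)^2/(n\kappa_n^2)\to0$ as $n\to\infty$.

PROPOSITION 3.1. *Let $\varphi\in L^2(0,1)$, and assume* (M) *if the scores are approximate. Then:*

(i) (Asymptotic representation) *for any regression constants,*

$$
S_{\mathbf c}-\mathrm ES_{\mathbf c}=\frac1n\sum_{i=1}^n(c_i-\bar c)\varphi(F(Z_i))+\bar c\Big\{2\frac{N_-}n\mu^-+2\frac{N_+}n\mu^+-\mu\Big\}+r_n, \tag{3.1}
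$$

*where $\sqrt n\|r_n\|\le\varepsilon_n(\sqrt2\,\kappa_n+|\bar c|)$, and $|\bar c|$ can be omitted for exact scores; in particular, $r_n=o_{\mathrm P}(n^{-1/2})$ if $\bar c$ and $\kappa_n$ are bounded;*

(ii) (Asymptotic normality) *if $\sigma>0$ and* (N) *holds, and if, for approximate scores only, $\bar c=O(\tau_n)$, then*

$$
\sqrt n\,(S_{\mathbf c}-\mathrm ES_{\mathbf c})/\tau_n\xrightarrow{\mathcal L}\mathcal N(0,1). \tag{3.2}
$$

Proposition 3.2 of [6] assumes (N), $\sigma>0$ and bounded $\bar c$ and $\kappa_n$, but not $\bar c=O(\tau_n)$. Under those assumptions, this last condition is automatic when $\beta\ne0$ or $\liminf\kappa_n>0$. Even when it fails, the proof below gives $\sqrt n(S_{\mathbf c}-\mathrm ES_{\mathbf c})=\tau_nG_n+o_{\mathrm P}(1)$ with $G_n$ asymptotically standard normal. Only the division by a vanishing $\tau_n$ can go wrong, and Section 3.2 shows that it does. Part (i) also covers the intercept case $c_i\equiv1$.

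PROOF OF PROPOSITION 3.1. (i) Apply Proposition 2.2 with $w_i=c_i/n$. Then $W=\bar c$, $w_i^\circ=(c_i-\bar c)/n$ and $\Lambda=\kappa_n/\sqrt n$, while $\mathrm E[\varphi(U_1)\mid\mathbf N]=2(N_-\mu^-+N_+\mu^+)/n$.

(ii) By part (i), $\sqrt n\,r_n/\tau_n\to0$ in $L^2$. The expression in braces in (3.1) equals $\beta n^{-1}\sum_is_i$. So the leading terms, multiplied by $\sqrt n/\tau_n$, add up to

$$
G_n:=\sum_{i=1}^n\{\alpha_i(\varphi(U_i)-\mu)+\gamma s_i\},\qquad \alpha_i:=\frac{c_i-\bar c}{\sqrt n\,\tau_n},\quad\gamma:=\frac{\beta\bar c}{\sqrt n\,\tau_n}.
$$

The summands are independent and centered. Because $\sum_i\alpha_i=0$, their variances add up to $\sigma^2\sum_i\alpha_i^2+n\gamma^2=1$.

The $i$th summand is bounded in absolute value by $\lambda_iH(U_i)$, where $\lambda_i:=|\alpha_i|+|\gamma|$ and $H:=|\varphi-\mu|+1$. We have $\sum_i\lambda_i^2\le2\sigma^{-2}+2$, and $\lambda:=\max_i\lambda_i\to0$ by (N) and $\gamma^2\le1/n$. For every $\eta>0$, the Lindeberg sum is thus at most

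$$
(2\sigma^{-2}+2)\,\mathrm E\big[H^2(U_1)1\{H(U_1)>\eta/\lambda\}\big]\to0 .
$$

Lindeberg's theorem completes the proof. □

3.2. *Example: a degenerate design.* Take approximate scores with $\varphi(u):=1\{|u-1/2|>1/4\}$, and let $c_i:=1+(-1)^in^{-2}$. All assumptions of Proposition 3.2 in [6] hold. For even $n$, we have $\bar c=1$, $\beta=0$ and $\tau_n=n^{-2}/2$, while

$$
\sum_{i=1}^na_i=\lfloor N_-/2\rfloor+\lfloor N_+/2\rfloor=\frac n2-1\{N_-\text{ is odd}\}.
$$

Since $N_-$ is odd with probability $1/2$, it follows that $|S_{\mathbf c}-\mathrm ES_{\mathbf c}|=1/(2n)+O(n^{-2})$ almost surely, with a nonrandom error bound. The absolute value of the left-hand side of (3.2) therefore grows like $n^{3/2}$ along even $n$. Hence the condition $\bar c=O(\tau_n)$ cannot simply be dropped.

## 4. Serial linear sign-and-rank statistics.

4.1. *Asymptotic representation and asymptotic normality.* Let $d=k+1\ge2$ and $I_t:=(t,t-1,\dots,t-k)$. The serial statistic of order $k$ and its parametric counterpart are

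$$
S_k:=\frac1{n-k}\sum_{t=k+1}^na_{I_t},\qquad T_k:=\frac1{n-k}\sum_{t=k+1}^n\varphi(U_{I_t}).
$$

Write $\bar\varphi$ for the average of $\varphi(U_I)$ over $\mathcal I$. This is $\mathrm E[T_k\mid\mathbf Z_{(\cdot)}]$, where $\mathbf Z_{(\cdot)}$ is the order statistic. Let $\mu^{(\nu)}$ be the integral of $\varphi$ over the points with exactly $\nu$ coordinates above $1/2$, and put

$$
\beta:=\sum_{\nu=0}^d(2\nu-d)\mu^{(\nu)},\qquad g_l(u):=\mathrm E[\varphi(\mathbf U)\mid U_l=u]-\mu,\qquad g:=\sum_{l=1}^dg_l .
$$

Finally, with $(U_t)$ extended to an infinite i.i.d. sequence, define

$$
\varphi_t^*:=\varphi(U_{I_t})-\mu-g(U_{t-k}),\qquad V^2:=\mathrm E[(\varphi_d^*)^2]+2\sum_{j=1}^k\mathrm E[\varphi_d^*\varphi^*_{d+j}].
$$

PROPOSITION 4.1. *Let $\varphi\in L^2((0,1)^{k+1})$, and assume* (M) *if the scores are approximate. Then, as $n\to\infty$:*

(i) (Asymptotic representation) *with $\|r_n\|=o(n^{-1/2})$,*

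$$
S_k-\mathrm ES_k=T_k-\mathrm E[T_k\mid\mathbf Z_{(\cdot)}]+\frac{2^d}{(n)_d}\sum_{\nu=0}^d(N_-)_{d-\nu}(N_+)_\nu\,\mu^{(\nu)}-\mu+r_n; \tag{4.1}
$$

(ii) (Asymptotic normality)

$$
\sqrt{n-k}\,(S_k-\mathrm ES_k)\xrightarrow{\mathcal L}\mathcal N(0,V^2+\beta^2). \tag{4.2}
$$

Formula (4.1) is (4.5) of [6]; the indicators there are absorbed by the falling factorials. The quantity $V^2$ is that of (4.4) in [6], and $\beta^2=(k+1)^2[\mu-2\sum_\nu\nu\mu^{(\nu)}/(k+1)]^2$. So (4.2) gives (4.6) of [6] whenever the ratio there is defined, and it does so without $(2+\delta)$-integrability.

We use the following classical theorem ([1], Theorem 6.4.2). If $(Y_t)$ is strictly stationary, $k$-dependent, centered and square-integrable, then $m^{-1/2}\sum_{t=1}^mY_t$ is asymptotically normal with mean zero and variance $\sum_{|j|\le k}\mathrm{Cov}(Y_t,Y_{t+j})$. When this *long-run variance* is zero, the statement follows from Chebyshev's inequality.

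PROOF OF PROPOSITION 4.1. (i) Apply Proposition 2.2 with weight $1/(n-k)$ on each $I_t$ and zero elsewhere. Then $W=1$ and $\sum_Iw^\circ_I\varphi(U_I)=T_k-\bar\varphi$. An index belongs to at most $d$ of the $I_t$, and to a fraction $d/n$ of all tuples. Hence $\sum_{I\ni i}|w_I^\circ|\le2d/(n-k)$ and $\Lambda=O(n^{-1/2})$, so that $\|r_n\|=o(n^{-1/2})$.

Given $\mathbf N$, a prescribed pattern $(s_1,\dots,s_d)$ with $\nu$ positive signs has probability $(N_-)_{d-\nu}(N_+)_\nu/(n)_d$. Given that pattern as well, $\mathbf U$ is uniform over the corresponding cube, of volume $2^{-d}$. This identifies $\mathrm E[\varphi(\mathbf U)\mid\mathbf N]$ with the third term on the right of (4.1).

(ii) Let $h(u_1,\dots,u_d):=\varphi(u_1,\dots,u_d)-\mu-\sum_lg_l(u_l)$, and let $\bar h$ be the average of $h(U_I)$ over $\mathcal I$. Since $\mathrm E[h(\mathbf U)\mid U_l]=0$ for each $l$, we have $\mathrm E[h(U_I)h(U_J)]=0$ unless $I$ and $J$ share at least two indices. Only a fraction $O(n^{-2})$ of all pairs do so. Thus

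$$
\bar\varphi=\mu+\frac1n\sum_{i=1}^ng(U_i)+\bar h,\qquad\|\bar h\|=O(1/n). \tag{4.3}
$$

Next, $g(U_i)$ is centered, and

$$
\mathrm E[g(U_i)s_i]=\sum_{l=1}^d\mathrm E[\varphi(\mathbf U)s_l]=\beta, \tag{4.4}
$$

so $\mathrm E[g(U_i)\mid\mathbf s]=\beta s_i$. Conditioning (4.3) on $\mathbf N$ gives

$$
\mathrm E[\varphi(\mathbf U)\mid\mathbf N]=\mathrm E[\bar\varphi\mid\mathbf N]=\mu+\frac\beta n\sum_{i=1}^ns_i+\mathrm E[\bar h\mid\mathbf N].
$$

By (4.1), therefore, $S_k-\mathrm ES_k$ equals $T_k-\mu-n^{-1}\sum_i\{g(U_i)-\beta s_i\}$ up to $o(n^{-1/2})$ in $L^2$. Taking the last average over $i\le n-k$ only changes it by $O(1/n)$ in $L^2$. Hence

$$
S_k-\mathrm ES_k=\frac1{n-k}\sum_{t=k+1}^n(\varphi_t^*+\beta s_{t-k})+o_{\mathrm P}(n^{-1/2}).
$$

The summands are stationary, $k$-dependent, centered and square-integrable. Their long-run variance is

$$
V^2+\beta^2+2\beta\sum_{i=t-k}^t\mathrm E[\varphi^*_ts_i],
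$$

and the last sum equals $\beta-\beta=0$ by (4.4). The theorem quoted above yields (4.2). □

4.2. *Example: sign-and-rank autocorrelations.* Let $f$ be positive and absolutely continuous, with finite Fisher information $\mathcal J_f$, mean $\mu_f$ and finite variance $\sigma_f^2$. The first-order autocorrelation of Section 4.4 in [6] corresponds to $\varphi(u,v)=J(u)F^{-1}(v)$, where $J:=(-f'/f)\circ F^{-1}$. Here $\mu=0$, $g=\mu_fJ$ and $\beta=2f(0)\mu_f$. Moreover,

$$
\varphi_t^*=J(U_t)(Z_{t-1}-\mu_f)+\mu_f\{J(U_t)-J(U_{t-1})\}.
$$

The first terms are uncorrelated over $t$ and the second ones telescope, so $V^2=\mathcal J_f\sigma_f^2$. With exact scores, the limiting variance in (4.2) is thus $\mathcal J_f\sigma_f^2+4f(0)^2\mu_f^2$, with no further moment assumption. The same holds for approximate scores if $J$ is a difference of nondecreasing square-integrable functions, since splitting the monotone factors into positive and negative parts verifies (M).
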